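\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{{\sf R}}
\newcommand{\PP}{{\sf P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Bivector equations for tau-functions\\ and the associative Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zabrodin found a bivector equation that contains the $XXZ$ quantum $R$-matrix and is solved by the $\tau$-function of the discrete sine-Gordon model. He conjectured that the Yang-Baxter equation accounts for its consistency. We extend the equation to any rank, with trigonometric and with Baxter-Belavin elliptic $R$-matrices. We then allow an arbitrary matrix with the same singular part and symmetries, and prove that the equation is consistent if and only if this matrix, suitably normalized, obeys the associative Yang-Baxter equation. Consistency therefore forces the quantum Yang-Baxter equation. We also obtain an explicit multilinear formula for the solution in terms of initial data.
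\end{abstract}

\section{Introduction}

Since the works of Hirota \cite{Hirota} and Miwa \cite{Miwa}, discrete soliton equations have been understood as bilinear relations for one $\tau$-function of many discrete times. Such a system is heavily overdetermined, and its consistency can be taken as the definition of integrability \cite{BS}. In quantum models the corresponding condition is the Yang-Baxter (YB) equation for an $R$-matrix.

Zabrodin \cite{Z} found a relation in which both objects occur. Let $\tau_n(u,v,w)=\tau_{n+2}(u,v,w)$ be the $\tau$-function of the discrete sine-Gordon (SG) model, with Miwa variables $\mu,\nu,\zeta$ for the three times. Let $\Phi$ be the vector $(\tau_0,\tau_1)$ at time $w$, and $\Psi$ the vector $(\tau_0,-\tau_1)$ at time $w+1$. Then
\begin{equation}\label{SG}
\begin{aligned}
\R\,\Phi(u,v)\otimes\Psi(u,v+1)&=\alpha\,\Phi(u-1,v+1)\otimes\Psi(u+1,v)\\
&\quad+\beta\,\sigma_3\Phi(u+1,v+1)\otimes\sigma_3\Psi(u-1,v).
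\end{aligned}
\end{equation}
Here $\R$ is the 6-vertex matrix with weights ${\sf a}=2\mu(\zeta^2-\nu^2)$, ${\sf b}=2\nu(\zeta^2-\mu^2)$, ${\sf c}=2\zeta(\mu^2-\nu^2)$, and $2\alpha={\sf a}+{\sf b}+{\sf c}$, $2\beta={\sf a}-{\sf b}-{\sf c}$. The derivation does not use the YB equation. Its role was left open in \cite{Z}, with the conjecture that it keeps the linear problems contained in (\ref{SG}) compatible.

The Lax matrices that follow from (\ref{SG}) are partial matrix elements of $\R$ \cite{Z1}, and this part of the construction has since been widely generalized. Levin, Olshanetsky and Zotov \cite{LOZ} built Lax matrices of relativistic tops from solutions of the {\it associative} YB equation \cite{FK,P1}. Zabrodin and Zotov \cite{ZZ} related chains of elliptic tops to elliptic families of Toda solutions. Domanevsky and Zotov \cite{DZ} derived semi-discrete zero curvature equations for a general class of associative $R$-matrices. In these works the YB equation is assumed, and the $\tau$-function identity (\ref{SG}) is not extended. An equivalence between a hierarchy and a YB equation was obtained recently in \cite{Z26}. It concerns the dispersionless limit, where the Boltzmann weights themselves are built from the solution.

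Our main result is that {\it consistency of a bivector equation of the type (\ref{SG}) is equivalent to the associative YB equation}, up to a scalar normalization of $\R$. This holds in any rank $N\ge2$. We assume only the singular part of $\R$ at the origin and two linear symmetries. No ansatz for the matrix elements and no periodicity are imposed. The quantum YB equation is a consequence.

In Sect.~2 we write the general equation. In Sect.~3 we show that it is solved by the $\tau$-functions of the $N$-periodic Toda lattice, with a trigonometric $R$-matrix, and by theta functions of $N$-sheeted coverings of an elliptic curve, with the Baxter-Belavin matrix. Consistency is defined in Sect.~4 and the theorem is given in Sect.~5. The proof of necessity is in the Appendix.

\section{General form of the bivector equation}

We label discrete flows by $p,q,k,\ldots$ and write $s\pm p$ for the unit shifts of a lattice point $s$ along the flow $p$. Each flow carries a spectral parameter $z_p$. The flows are grouped into {\it multiplets}: a multiplet $K$ consists of $N$ flows with a common parameter $z_K$. For $p\neq q$ we fix non-zero constants $E_{pq}=-E_{qp}$.

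The unknown is a function $T$ on the lattice with values in $\CC^N$. Given a matrix $\R(a,b)\in{\rm End}(\CC^N\otimes\CC^N)$, the {\it bivector equation} is
\begin{equation}\label{main}
\R(z_K-z_p,\,z_K-z_q)\;T(s+p)\otimes T(s+q)
=\sum_{k\in K}\frac{E_{pq}}{E_{kp}E_{kq}}\;T(s+k)\otimes T(s+p+q-k).
\end{equation}
It is imposed for all $s$, all $K$, and all $p,q$ taken from two other multiplets. The first argument of $\R$ plays the role of the Planck constant.

Let $\PP$ be the permutation matrix. We call $\R$ {\it admissible} if
\begin{equation}\label{R0}
\R(a,b)=\frac1a-\frac{\PP}{b}+(\mbox{a function holomorphic near }a=b=0)
\end{equation}
and
\begin{equation}\label{R1}
\R(a,b)\,\PP=-\R(b,a),\qquad \PP\,\R(a,b)=\R(-b,-a).
\end{equation}
The first symmetry is dictated by (\ref{main}), whose right hand side is odd under $p\leftrightarrow q$. Given the first, the second is the usual skew-symmetry $\PP\R(a,b)\PP=-\R(-a,-b)$. Up to conventions, these are the Fourier symmetry and skew-symmetry of \cite{DZ}.

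Let $g$ be an even function, holomorphic near $0$, with $g(0)=1$. The change of normalization
\begin{equation}\label{gauge}
\R(a,b)\ \longrightarrow\ \frac{g(a-b)}{g(a)g(b)}\,\R(a,b)
\end{equation}
preserves admissibility. It is absorbed in (\ref{main}) by $E_{pq}\to g(z_p-z_q)E_{pq}$.

\paragraph{Example.} Yang's matrix $\R^0(a,b)=1/a-\PP/b$ is admissible. It is the leading part of every admissible matrix.

\section{Bivector equations for $\tau$-functions}

We begin with the $N$-periodic 2D Toda lattice, $\tau_{n+N}=\tau_n$. With the negative times fixed, the bilinear identity \cite{UT} reads
\begin{equation}\label{bil}
\oint\lambda^{n-n'}e^{\sum_j(t_j-t_j')\lambda^j}\,
\tau_n({\bf t}-[\lambda^{-1}])\,\tau_{n'}({\bf t}'+[\lambda^{-1}])\,d\lambda=0,\qquad n\ge n',
\end{equation}
where $[x]=(x,x^2/2,x^3/3,\ldots)$. The contour is a large circle, and the shifted $\tau$-functions are assumed holomorphic on and outside it, including at $\lambda=\infty$. The flow $p$ is the shift ${\bf t}\to{\bf t}-[\lambda_p^{-1}]$, with $\lambda_p$ outside the circle. Write
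$$
\lambda_p=\epsilon_pe^{z_p/N},\qquad \epsilon_p^N=1,
$$
and let $\epsilon_k$ run over all $N$-th roots of unity in each multiplet.

Take for ${\bf t},{\bf t}'$ the lattice points $s$ and $s+p+q$. The exponential in (\ref{bil}) becomes $\lambda_p\lambda_q/((\lambda-\lambda_p)(\lambda-\lambda_q))$. Fix $i,j\in\ZZ_N$ and let $r\equiv i-j$, $0\le r<N$. By periodicity, (\ref{bil}) holds for the pair $\tau_i,\tau_j$ with each of the powers $\lambda^{r+mN}$, $m\geq0$. Summing a geometric series, we get
$$
\oint\frac{\lambda^r\,\tau_i({\bf t}-[\lambda^{-1}])\,\tau_j({\bf t}'+[\lambda^{-1}])}
{(\lambda-\lambda_p)(\lambda-\lambda_q)(\lambda^N-e^{z_K})}\,d\lambda=0 .
$$
There is no residue at infinity. With $a=z_K-z_p$ and $b=z_K-z_q$, the $N+2$ poles outside the contour give
\begin{equation}\label{res}
\begin{aligned}
&\frac{\epsilon_p^re^{-ra/N}}{1-e^{-a}}\,\tau_i(s+p)\tau_j(s+q)
-\frac{\epsilon_q^re^{-rb/N}}{1-e^{-b}}\,\tau_i(s+q)\tau_j(s+p)\\
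&\qquad=\sum_{k\in K}\frac{\epsilon_k^r\,\lambda_k(\lambda_p-\lambda_q)}{N(\lambda_k-\lambda_p)(\lambda_k-\lambda_q)}\,
\tau_i(s+k)\tau_j(s+p+q-k).
\end{aligned}
\end{equation}
For $s=\sum_p s_p\,p$ put
$$
T_i(s)=\tau_i(s)\prod_p(\epsilon_p^{\,s_p})^i,\qquad
E_{pq}=N\lambda_p^{-1/2}\lambda_q^{-1/2}(\lambda_p-\lambda_q).
$$
The roots of unity then cancel, and (\ref{res}) becomes (\ref{main}) with
\begin{equation}\label{Rtrig}
\R(a,b)=\sum_{i,j\in\ZZ_N}\Bigl(\phi_{i-j}(a)\,{\sf e}_{ii}\otimes{\sf e}_{jj}-\phi_{i-j}(b)\,{\sf e}_{ij}\otimes{\sf e}_{ji}\Bigr).
\end{equation}
Here ${\sf e}_{ij}$ are matrix units, $\phi_r(a)=e^{-ra/N}/(1-e^{-a})$ for $0<r<N$, and $\phi_0(a)=\frac12\coth\frac a2$. (A constant added to $\phi_0$ drops out of $\R$.) This matrix is admissible, because $\phi_{-r}(-a)=-\phi_r(a)$.

\paragraph{Example.} For $N=2$ the even times enter $\tau_n$ through an exponential factor, which cancels in (\ref{res}). So the flows $\lambda$ and $-\lambda$ are inverse to each other. Place the origin $s=0$ at $(u,v+1,w)$ and take
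$$
(\lambda_p,\epsilon_p)=(-\nu,1),\qquad(\lambda_q,\epsilon_q)=(\zeta,-1),\qquad(\lambda_k,\epsilon_k)=(\mp\mu,\pm1).
$$
Then $e^{a/2}=\mu/\nu$ and $e^{b/2}=\mu/\zeta$. Multiplied by $2(\mu^2-\nu^2)(\zeta^2-\mu^2)/\mu$, eq.~(\ref{main}) is exactly (\ref{SG}).

\medskip

We pass to the elliptic case. The $\tau$-functions are those of the elliptic families of solutions \cite{AKV,ZZ}. Let $\Gamma\to\CC/(\ZZ+\omega\ZZ)$ be an $N$-sheeted covering by a compact Riemann surface, surjective on fundamental groups. Let $dz$ be the pull-back of the standard differential. The coefficient of $\omega$ in its periods is an integer functional on $H_1(\Gamma,\ZZ)$, and we choose a canonical basis in which it vanishes on the $a$-cycles. Then the $a$-periods of $dz$ form an integer vector ${\bf m}$. If $B$ is the period matrix, we have
$$
B{\bf m}={\bf l}+\omega{\bf n},\qquad {\bf m}\cdot{\bf n}=N,
$$
with integer vectors ${\bf l},{\bf n}$. The second equality is Riemann's bilinear relation.

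A flow is now a point $p$ of the universal cover of $\Gamma$ at which $dz\ne0$. Its parameter is $z_p={\bf m}\cdot{\bf U}(p)$, where ${\bf U}$ is the Abel map. We extend ${\bf U}$ and $z$ additively to lattice points. A multiplet consists of the $N$ points of a fibre, lifted so that they have the same $z$; the surjectivity makes this possible. Let $E_{pq}$ be the prime form \cite{Fay} in the coordinate $z$, so that $E_{pq}\sim z_p-z_q$ as $p\to q$. For any ${\bf Z}$ with $2\,{\bf m}\cdot{\bf Z}=-{\bf m}\cdot{\bf l}$, use the Riemann theta function to define
\begin{equation}\label{Tell}
f_s(x)=\Theta({\bf Z}+{\bf U}(s)+x{\bf n}),\qquad T(s)=f_s(x-z_s/N).
\end{equation}
As a function of $x$, $T(s)$ has period $1$ and acquires the factor $e^{-\pi iN\omega-2\pi iNx}$ under $x\to x+\omega$. It thus lies in a fixed $N$-dimensional space of theta functions, which we identify with $\CC^N$.

Let $\phi(a,x)=\theta_1'(0)\theta_1(a+x)/(\theta_1(a)\theta_1(x))$, and consider the following differential in a variable point $k$:
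$$
\phi(z_K-z_k,x-y)\,\frac{E_{pq}}{E_{kp}E_{kq}}\,f_{s+k}(x)f_{s+p+q-k}(y)\,dz_k .
$$
It has no monodromy along the $a$-cycles. Along the $j$-th $b$-cycle the theta functions and prime forms together acquire the factor $e^{-2\pi in_j(x-y)}$, and $\phi$ acquires the inverse factor. So the differential is single-valued on $\Gamma$. Its poles are at $p$, at $q$ and at the points of $K$, and the residue theorem gives
\begin{equation}\label{resell}
\begin{aligned}
&\phi(a,x-y)f_{s+p}(x)f_{s+q}(y)-\phi(b,x-y)f_{s+q}(x)f_{s+p}(y)\\
&\qquad=\sum_{k\in K}\frac{E_{pq}}{E_{kp}E_{kq}}\,f_{s+k}(x)f_{s+p+q-k}(y).
\end{aligned}
\end{equation}
The left hand side contains the Shibukawa-Ueno operator \cite{SU}. After the shifts in (\ref{Tell}), this is eq.~(\ref{main}) with
\begin{equation}\label{Rell}
\begin{aligned}
(\R(a,b)f)(x,y)&=\phi\Bigl(a,x-y-\frac{a+b}N\Bigr)f\Bigl(x-\frac aN,y+\frac aN\Bigr)\\
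&\quad-\phi\Bigl(b,x-y-\frac{a+b}N\Bigr)f\Bigl(y+\frac bN,x-\frac bN\Bigr).
\end{aligned}
\end{equation}
Felder and Pasquier \cite{FP} proved that this operator preserves $\CC^N\otimes\CC^N$ and is proportional there to Belavin's $R$-matrix (their parameters are $\mu=-a$, $\xi=-b$). For $N=2$ it is Baxter's 8-vertex matrix, so (\ref{resell}) contains the $XYZ$ analogue of (\ref{SG}). Admissibility follows from $\phi(a,x)=a^{-1}+O(1)$ and $\phi(-a,-x)=-\phi(a,x)$.

\section{Linear problems and 5D consistency}

From now on $\R$ is an arbitrary admissible matrix, and spectral parameters are small and generic. We treat (\ref{main}) as an evolution equation. The initial data at a point $s$ are the vectors $v_p=T(s+p)$. For generic data the vectors of each multiplet form a basis, and we denote the dual basis by $w_k$.

It is convenient to attach to each vector or covector $\alpha$ a complex number $|\alpha|$, its {\it position}. We set $|v_p|=z_p$ and $|w_k|=z_k$. Arguments are always permuted together with their positions. For vectors $\alpha,\gamma$ and a covector $\beta$ define
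\begin{equation}\label{triple}
[\alpha\,\beta\,\gamma]=L(\alpha,\beta)\gamma
=(\beta\otimes1)\,\R(|\beta|-|\alpha|,\,|\beta|-|\gamma|)\,\alpha\otimes\gamma ,
\end{equation}
and give this vector the position $|\alpha|-|\beta|+|\gamma|$. Thus $L(\alpha,\beta)$ is a Lax matrix whose spectral parameter is the position of the vector it acts on. We pair vectors and covectors of equal positions. So for a covector $\delta$, the rule $(\delta L)\gamma=\delta(L\gamma)$ defines a covector $\delta L(\alpha,\beta)$ of position $|\delta|-|\alpha|+|\beta|$. The symmetries (\ref{R1}) become
\begin{equation}\label{sym}
[\alpha\,\beta\,\gamma]=-[\gamma\,\beta\,\alpha],\qquad
\delta[\alpha\,\beta\,\gamma]=\beta[\alpha\,\delta\,\gamma].
\end{equation}

Applying $w_k$ in the first space, we see that (\ref{main}) is equivalent to the $N$ linear problems
\begin{equation}\label{lin}
T(s+p-k+q)=\frac{E_{kp}E_{kq}}{E_{pq}}\,L(v_p,w_k)\,T(s+q),\qquad k\in K.
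\end{equation}
They carry the data of all other multiplets from $s$ to $s+p-k$. Up to the scalar factors, vectors go to $Lv$ and covectors to $wL^{-1}$.

Now take flows $p_1,p_2,p_3,k_1,k_2$ from five different multiplets. Denote the corresponding data by $v_1,v_2,v_3,w_1,w_2$ and their positions by $\nu_1,\nu_2,\nu_3,\mu_1,\mu_2$. Two steps (\ref{lin}), passing through $s+p_1-k_1$, give
\begin{equation}\label{two}
T(s+p_1+p_2+p_3-k_1-k_2)=\frac{\prod_{i,j}E_{k_jp_i}}{E_{k_2k_1}E_{p_1p_2}E_{p_1p_3}E_{p_2p_3}}\,F,
\end{equation}
where
\begin{equation}\label{F}
F=[\,Lv_2\ \ w_2L^{-1}\ \ Lv_3\,],\qquad L=L(v_1,w_1).
\end{equation}
The same value can be computed through any of the six points $s+p_i-k_j$. We call (\ref{main}) {\it consistent} if the six results agree for generic data and parameters. The prefactor in (\ref{two}) is skew-symmetric in the $p_i$ and in the $k_j$. Hence consistency means that
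\begin{equation}\label{cons}
F\mbox{ is skew-symmetric in }v_1,v_2,v_3\mbox{ and in }w_1,w_2 .
\end{equation}
This condition does not involve the $E_{pq}$, so it is invariant under (\ref{gauge}). Skew-symmetry in $v_2,v_3$ is automatic by (\ref{sym}).

\section{Yang-Baxter form of the consistency condition}

Write $\R_{ij}^\eta$ for $\R(\eta,u_i-u_j)$ acting in the spaces $i,j$ of a triple tensor product. For a skew-symmetric matrix the associative YB equation can be written as
\begin{equation}\label{AYBE}
\R_{23}^{\eta_2}\R_{13}^{\eta_1}=\R_{12}^{\eta_1}\R_{23}^{\eta_1+\eta_2}+\R_{13}^{\eta_1+\eta_2}\R_{21}^{\eta_2}.
\end{equation}

\paragraph{Theorem.} {\it Let $N\ge2$ and let $\R$ be admissible. The bivector equation (\ref{main}) is consistent if and only if $\R$ satisfies (\ref{AYBE}) after a change of normalization (\ref{gauge}). In that case $\R$ obeys the quantum YB equation
\begin{equation}\label{QYBE}
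\R_{12}^\eta\R_{13}^\eta\R_{23}^\eta=\R_{23}^\eta\R_{13}^\eta\R_{12}^\eta .
\end{equation}
Moreover, let $\R$ be normalized so that (\ref{AYBE}) holds, and take flows $p_1,\ldots,p_{n+1}$, $k_1,\ldots,k_n$ from different multiplets. Then the steps (\ref{lin}), made in any order, give
\begin{equation}\label{sol}
\begin{aligned}
T\Bigl(s+\sum_ip_i-\sum_jk_j\Bigr)&=\frac{\prod_{i,j}E_{k_jp_i}}{\prod_{i<j}E_{p_ip_j}\prod_{i<j}E_{k_jk_i}}\\
&\quad\times\sum_{\sigma\in S_n}{\rm sgn}\,\sigma\;
[\ldots[[v_1\,w_{\sigma(1)}\,v_2]\,w_{\sigma(2)}\,v_3]\ldots w_{\sigma(n)}\,v_{n+1}].
\end{aligned}
\end{equation}}

We first prove sufficiency. For vectors $x,v$ and covectors $y,w$ introduce the operator
\begin{equation}\label{A}
A(x,y;v,w)=L(x,y)L(v,w)-L\bigl(x,\,yL(v,w)\bigr)-L\bigl(L(x,y)v,\,w\bigr).
\end{equation}
Its three terms are the matrix elements of the three terms of (\ref{AYBE}) between $w\otimes y$ and $v\otimes x$ in the spaces $1,2$. The parameters are $\eta_1=|w|-|v|$, $\eta_2=|y|-|x|$, $u_1=|w|$, $u_2=|y|+\eta_1$, and $u_3$ is the position of the vector acted on. So (\ref{AYBE}) is equivalent to $A=0$. The reading of (\ref{AYBE}) as associativity of a triple product is due to Polishchuk \cite{P1}.

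Make the substitution
\begin{equation}\label{subst}
v=v_1,\qquad w=w_1,\qquad x=L(v,w)v_2,\qquad y=w_2L(v,w)^{-1},
\end{equation}
and apply (\ref{A}) to $v_3$:
$$
F=[[v_1w_1v_2]\,w_2\,v_3]+[[x\,y\,v]\,w_1\,v_3]+A(x,y;v,w)v_3 .
$$
By (\ref{sym}) we have $[v\,y\,v]=0$, so a second use of (\ref{A}) gives
$$
[x\,y\,v]=-[v\,y\,[v\,w\,v_2]]=-[v_1w_2v_2]-A(v,y;v,w)v_2 .
$$
Therefore, for any admissible $\R$,
\begin{equation}\label{FH}
F=[[v_1w_1v_2]\,w_2\,v_3]-[[v_1w_2v_2]\,w_1\,v_3]+H,
\end{equation}
\begin{equation}\label{H}
H=A(x,y;v,w)v_3-[\,A(v,y;v,w)v_2\ \ w_1\ \ v_3\,].
\end{equation}
The difference of the first two terms in (\ref{FH}) is skew-symmetric in $v_1,v_2$ and in $w_1,w_2$. If $A=0$, then $H=0$ and (\ref{cons}) follows. Necessity is derived from (\ref{FH}) and (\ref{H}) in the Appendix.

To prove (\ref{sol}), iterate (\ref{lin}). By induction, the result is the prefactor of (\ref{sol}) times $G_nv_{n+1}$, where
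$$
G_0=1,\qquad G_n=L(G_{n-1}v_n,\,w_nG_{n-1}^{-1})\,G_{n-1}.
$$
Condition (\ref{cons}), applied to two consecutive steps, shows that $G_nv_{n+1}$ is skew-symmetric in all the $v_i$ and in all the $w_j$. So the order of the steps is irrelevant. Next, the relation $A=0$ gives by induction
$$
G_n=\sum_{j=1}^nL(\xi_j,w_j),\qquad \xi_n=G_{n-1}v_n,
$$
for some vectors $\xi_j$. They are determined by $G_n$, since $\xi_j\otimes w_j$ is its residue at the spectral parameter $|w_j|$. By skew-symmetry, $\xi_j$ is therefore $(-1)^{n-j}G_{n-1}v_n$, computed from the covectors other than $w_j$. This recursion is solved by (\ref{sol}).

It remains to derive (\ref{QYBE}). This equation is insensitive to normalization, so we may assume (\ref{AYBE}). We use Lemma~1.7 of \cite{P2}: a skew-symmetric solution of (\ref{AYBE}) with the poles (\ref{R0}) satisfies
$$
\R(a,b)\R(-a,b)=X\otimes1+1\otimes X+(\mbox{a scalar function}),
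$$
where $X$ is a constant traceless matrix. At $b=-a$ the left hand side annihilates every $v\otimes v$, by (\ref{R1}). Every vector is then an eigenvector of $X$, so $X=0$. Hence $\R_{12}^\eta\R_{21}^\eta=\R_{21}^\eta\R_{12}^\eta$ is a scalar. The last step is standard \cite{P2}. Eq.~(\ref{AYBE}) and its image under $1\leftrightarrow2$, both at $\eta_1=\eta_2=\eta$, give
$$
\R_{12}^\eta\R_{13}^\eta\R_{23}^\eta-\R_{23}^\eta\R_{13}^\eta\R_{12}^\eta
=\R_{12}^\eta\R_{21}^\eta\R_{13}^{2\eta}-\R_{13}^{2\eta}\R_{21}^\eta\R_{12}^\eta=0 .
$$

The matrices of Sects.~2 and 3 are known solutions of (\ref{AYBE}). For $\R^0$ this is a partial fraction identity. For (\ref{Rell}) it reduces, after undoing the shifts, to Fay's identity for $\phi$. The matrix (\ref{Rtrig}) is $r(a,-b)$ from Theorem~0.1 of \cite{P2}, with equal cyclic permutations and an empty Belavin-Drinfeld triple. Thus the identities of Sect.~3, including (\ref{SG}), are consistent as equations with arbitrary generic initial data.

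\section{Discussion}

The SG identity (\ref{SG}) is the trigonometric $N=2$ case of eq.~(\ref{main}). An admissible matrix can appear in a consistent equation of this form exactly when it solves the associative YB equation up to normalization. This explains why a solution of the quantum YB equation occurs in a classical problem, and it gives a precise form to the conjecture of \cite{Z}. Although each step (\ref{lin}) involves a matrix inversion, the result (\ref{sol}) is multilinear in the $v_i$ and $w_j$. It is a vector analogue of Fay's determinant formula \cite{Fay}. For elliptic $\R$, the exchange of two steps is a refactorization of matrix theta functions, of the kind studied by Odesskii \cite{O}.

The quantum YB equation and the symmetries (\ref{R1}) do not by themselves ensure consistency. For $N=4$ consider
$$
\R(a,b)=\frac1a-\frac{\PP}b+\frac{\sf K}{b-a},\qquad {\sf K}=\sum_{i,j}{\sf e}_{ij}\otimes{\sf e}_{ij}.
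$$
In a suitable basis this is $ab/(b-a)$ times the tensor product of two Yang matrices with $N=2$. It obeys (\ref{R1}) and (\ref{QYBE}), and has the residues prescribed by (\ref{R0}). However,
$$
\det L(v,w)=\frac{(wv)^2}{a^2}\left(\frac{(wv)^2}{a^2}+\frac{(v\cdot v)(w\cdot w)}{b(b-a)}\right).
$$
This can vanish at the position $\mu_2$ without vanishing at $\nu_2$ or $\nu_3$. Then (\ref{F}) has a pole as a function of $v_1$, whereas (\ref{cons}) would make it linear in $v_1$. This matrix is not admissible, because of the extra pole at $a=b$. We have not decided whether every admissible solution of (\ref{QYBE}) is proportional to a solution of (\ref{AYBE}).

\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here we prove necessity. Assume that $\R$ is admissible and that (\ref{cons}) holds. We show that the lowest Taylor term of $A$ can always be removed by a change of normalization.

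\paragraph{1. Symmetry and regularity.} Put
$$
\cA(x,y,v,w,\gamma,\beta)=\beta A(x,y;v,w)\gamma=M_1-M_2-M_3,
$$
where the $M_i$ come from the three terms of (\ref{A}). By (\ref{sym}), term by term,
$$
\cA=\beta[x\,y\,[v\,w\,\gamma]]+y[v\,w\,[\gamma\,\beta\,x]]+w[\gamma\,\beta\,[x\,y\,v]].
$$
Place $x,y,v,w,\gamma,\beta$ in this order at the vertices of a hexagon. Then $\cA$ is invariant under rotation by two steps, and changes sign under the reflection
$$
\rho:\quad x\leftrightarrow\gamma,\quad y\leftrightarrow w .
$$
This reflection exchanges $M_1$ with $M_3$ and sends $M_2$ to $-M_2$. These symmetries act transitively on the six edges. The possible poles of $\cA$ are simple and occur when two neighbours have equal positions. At $|v|=|w|$ only $M_1$ and $M_2$ have a pole, and both residues equal $(wv)\,\beta[x\,y\,\gamma]$. So $\cA$ is holomorphic in the positions near the origin.

By (\ref{cons}) and (\ref{FH}), $H$ is skew-symmetric in $v_1,v_2$ and in $w_1,w_2$. As a function of $\nu_3$, the expression (\ref{H}) can have a pole only at $\nu_3=\mu_1$. The residue there is $(w_1v_3)A(v,y;v,w)v_2$. By skew-symmetry, $H$ can have a pole only at $\nu_3=\mu_2$. Hence $A(v,y;v,w)=0$ and
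\begin{equation}\label{H2}
H=A(x,y;v,w)v_3 .
\end{equation}
This is linear in $v_2$ and $w_2$. By skew-symmetry it is also linear in $v_1$ and $w_1$.

\paragraph{2. A linear condition on the lowest term.} Suppose that the Taylor series of $\cA$ in the positions has no terms of degree less than $d\ge0$. Let $\cB$ be its term of degree $d$. A superscript $0$ will refer to Yang's matrix, for which $A=0$ and so $M_1^0=M_2^0+M_3^0$.

In this step and the next we fix the positions of the six slots and regard $\cB$ as an ordinary multilinear form. We omit the arguments $\gamma,\beta$. Put
$$
\xi=|x|-|v|,\qquad\theta=|y|-|v|,\qquad\eta=|w|-|v|,\qquad c=wv .
$$
To leading order, (\ref{subst}) is
\begin{equation}\label{subst0}
x=\frac c\eta\Bigl(v_2+\frac{\eta\,(wv_2)}{\xi c}\,v\Bigr),\qquad
y=\frac\eta c\Bigl(w_2-\frac{\eta\,(w_2v)}{(\theta+\eta)c}\,w\Bigr).
\end{equation}
By (\ref{H2}), this substitution turns $\cB$ into the degree $d$ term of $\beta H$, which has no pole at $c=0$. For $N\ge2$ the polynomial $c$ is irreducible. Absence of the double pole gives $\cB(v,w,v,w)=c\,h(v,w)$ with a polynomial $h$. Rename $v_2,w_2$ as $x,y$. Absence of the simple pole then gives, at $c=0$,
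$$
(\theta+\eta)(wx)\,\cB(v,y,v,w)-\xi\,(yv)\,\cB(x,w,v,w)=\eta\,(wx)(yv)\,h .
$$
Differentiating the definition of $h$ with respect to $w$ gives $(yv)h=\cB(v,y,v,w)+\cB(v,w,v,y)$ at $c=0$. Therefore
\begin{equation}\label{C1}
(wx)\bigl(\theta\,\cB(v,y,v,w)-\eta\,\cB(v,w,v,y)\bigr)=\xi\,(yv)\,\cB(x,w,v,w)\qquad\mbox{if }wv=0,
\end{equation}
and in particular
\begin{equation}\label{C2}
\cB(x,w,v,w)=0\qquad\mbox{if }wv=wx=0 .
\end{equation}
The images of (\ref{C1}) and (\ref{C2}) under the symmetries of the hexagon also hold. Together they form a linear system for $\cB$.

\paragraph{3. Solution of the linear system.} Call a form {\it alternating} if it is skew-symmetric in the three vectors and in the three covectors. We claim that
\begin{equation}\label{dec}
\cB=\Omega+\psi M_2^0+\chi M_3^0,
\end{equation}
with $\Omega$ alternating and $\psi,\chi$ scalar.

Alternating forms solve the system. So do $M_2^0$ and $M_3^0$. Indeed, (\ref{subst0}) turns them into the multilinear terms of (\ref{FH}), and their span is preserved by the symmetries of the hexagon.

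These two forms are independent modulo alternating ones. To see this, restrict to $\CC^2$, where alternating forms vanish. There the only relation among the six complete pairings of vectors with covectors is their alternating sum. The pairing $(\beta v)(wx)(y\gamma)$ occurs in neither $M_2^0$ nor $M_3^0$, and the other five are independent. The pairing $(\beta v)(yx)(w\gamma)$ occurs in $M_3^0$, with the coefficient
\begin{equation}\label{coef}
-\frac{1}{(|y|-|x|)(|w|-|\gamma|)},
\end{equation}
and does not occur in the non-zero form $M_2^0$.

It remains to show that the solution space has dimension at most 2 modulo alternating forms. The coefficients of the system are polynomial in the positions, so its rank can only drop under specialization. It is therefore enough to prove the bound at one point. Rename the vectors $x_1,x_2,x_3$, and let $y_i$ be the covector opposite to $x_i$. Take $|x_i|=0$ and $|y_i|=Y_i$, with the $Y_i$ generic subject to $Y_1+Y_2+Y_3=0$.

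For $\{i,j,k\}=\{1,2,3\}$ set $x_i=x_j=v$ and $x_k=\gamma$ in a solution. The result is a trilinear form in $y_1,y_2,y_3$, that is, a tensor $Q_k(v,\gamma)\in(\CC^N)^{\otimes3}$. Condition (\ref{C1}) now says that, for either choice of $j\ne k$,
\begin{equation}\label{Q}
Y_k\,Q_k\big|_{y_j=w,\ y_k=y}=Y_j\,Q_k\big|_{y_j=y,\ y_k=w}\qquad\mbox{if }wv=0 .
\end{equation}
If $y_j$ and $y_k$ both annihilate $v$, applying (\ref{Q}) twice gives $Q_k=0$, since $Y_j^2\ne Y_k^2$. One more application covers the pair $y_i,y_j$. So $Q_k$ vanishes whenever two covectors annihilate $v$, and it is a sum of terms with at least two factors $v$. By (\ref{Q}) again, up to a multiple of $v^{\otimes3}$,
\begin{equation}\label{Q2}
Q_k=Y_1\,u\otimes v\otimes v+Y_2\,v\otimes u\otimes v+Y_3\,v\otimes v\otimes u .
\end{equation}
The class of $u$ in $\CC^N/\CC v$ is regular and homogeneous of degree zero in $v\neq0$. It is thus a section of the universal quotient bundle on ${\mathbb P}^{N-1}$, and every such section comes from a constant vector. So $u=U_k\gamma$ with a constant matrix $U_k$. The remaining multiple of $v^{\otimes3}$ is a quadratic polynomial in $v$, hence zero.

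The tensor $S(v)=Q_k(v,v)$ does not depend on $k$. Hence $(U_k-U_1)v\in\CC v$ for all $v$, so the $U_k$ differ by scalars. Also, $Q_1+Q_2+Q_3$ is the derivative of $S(v)$ in the direction $\gamma$. Evaluate this equality at $y_1=y_2=w$ with $wv=0$:
$$
0=(Y_1+Y_2)(wU_1v)(w\gamma)(y_3v).
$$
So all the $U_k$ are scalars. Then $S=0$, because $\sum Y_i=0$, and consequently $U_1+U_2+U_3=0$. The triple $(Q_1,Q_2,Q_3)$ therefore lies in a space of dimension 2.

If all the $Q_k$ vanish, the solution is skew-symmetric in the vectors. The products $x\wedge v\wedge\gamma$ with $wx=wv=0$ span $\Lambda^3\CC^N$. So (\ref{C2}) and its images show that the solution vanishes whenever two covectors coincide, and it is alternating. This proves (\ref{dec}).

\paragraph{4. Symmetries of the coefficients.} We let the positions vary again. Using translation invariance, introduce coordinates by
$$
\nu_1=e_1,\qquad\nu_2=-e_1,\qquad\mu_1=e_2,\qquad\mu_2=e_3,\qquad\nu_3=e_4 .
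$$
The positions of $x,y,v,w,\gamma$ are then $-e_2$, $e_1-e_2+e_3$, $e_1$, $e_2$, $e_4$. The coefficients in (\ref{dec}) are rational functions. By (\ref{coef}), $\chi$ is a homogeneous polynomial of degree $n=d+2$, and
\begin{equation}\label{van}
\chi=0\qquad\mbox{at }e_3=-e_1 .
\end{equation}

The substitution (\ref{subst0}) is invertible and turns (\ref{dec}) into
$$
\Omega(v_2,w_2,v_1,w_1,v_3,\beta)+\psi\,\beta[[v_1w_1v_2]w_2v_3]^0-\chi\,\beta[[v_1w_2v_2]w_1v_3]^0 .
$$
This is skew-symmetric in $v_1,v_2$ and in $w_1,w_2$. The two exchanges act on the positions as $s_\nu:e_1\to-e_1$ and $s_\mu:e_2\leftrightarrow e_3$. Also, (\ref{dec}) is odd under $\rho$, which sends $M_2^0$ to $-M_2^0$ and $M_3^0$ to $M_2^0+M_3^0$. Comparing coefficients, we obtain
\begin{equation}\label{inv}
\begin{gathered}
\Omega\circ s_\nu=\Omega\circ s_\mu=\Omega,\qquad\Omega\circ\rho=-\Omega,\\
\chi\circ s_\nu=\chi,\qquad\chi\circ\rho=-\chi,\qquad\psi=\chi\circ s_\mu .
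\end{gathered}
\end{equation}
On the coordinates $\rho=rr'$, where, with $\kappa=\frac12(e_1-e_2+e_3+e_4)$,
$$
r:\ e\to(e_1,-e_4,e_3,-e_2),\qquad r':\ e\to(e_1-\kappa,\,e_2+\kappa,\,e_3-\kappa,\,e_4-\kappa).
$$
All four maps $s_\nu,s_\mu,r,r'$ are Euclidean reflections. The angles between their mirrors show that $r$ commutes with $s_\nu$ and $r'$, and that $(s_\nu r')^3=(s_\mu r)^3=1$. It follows that $(s_\nu\rho)^3=r$. So $\Omega$ and $\chi$ are odd under $r$ and even under $r'$. The relation $(s_\mu r)^3=1$ now gives $\Omega=-\Omega$. Thus $\Omega=0$, and $\cB$ is determined by $\chi$.

\paragraph{5. A differential equation for $\chi$.} Take three vector-covector pairs $S_i=(\alpha_i,\beta_i)$ and put $L_i=L(S_i)$. Define the formal sum
$$
S_2*S_1=(\alpha_2,\beta_2L_1)+(L_2\alpha_1,\beta_1),
$$
so that $L_2L_1=L(S_2*S_1)+A(S_2;S_1)$. Expanding $L_3(L_2L_1)=(L_3L_2)L_1$ by this rule gives
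\begin{equation}\label{assoc}
\begin{aligned}
&L_3A(S_2;S_1)+A(S_3;S_2*S_1)-L\bigl(\alpha_3,\beta_3A(S_2;S_1)\bigr)\\
&\qquad=A(S_3;S_2)L_1+A(S_3*S_2;S_1)-L\bigl(A(S_3;S_2)\alpha_1,\beta_1\bigr).
\end{aligned}
\end{equation}
Take the lowest order, in which $L$ becomes $L^0$ and $A$ is given by (\ref{dec}). Reduce all products by $L^0_2L^0_1=L^0(S_2*S_1)$. Each resulting term is a multiple of an operator of one of the types
$$
L^0(\alpha_3,\,\cdot\,),\qquad L^0(\,\cdot\,,\beta_1),\qquad L^0(L^0_3\alpha_2,\,\beta_2L^0_1).
$$
Take the matrix element between $\delta$ and $\gamma$, with $\delta\gamma=\delta\alpha_3=\beta_1\gamma=0$ and the data otherwise generic. The first two types vanish. The third gives a non-zero multiple of $(\delta\alpha_2)(\beta_2\gamma)(\beta_1\alpha_1)(\beta_3\alpha_3)$, so its coefficients on the two sides of (\ref{assoc}) agree.

Put $\eta_i=|\beta_i|-|\alpha_i|$ and $\mu_i=|\beta_i|+\sum_{j<i}\eta_j$. For two factors this agrees with our earlier notation, with $\eta_i=\mu_i-\nu_i$. Writing $\chi=\chi(\eta_2,\mu_2|\eta_1,\mu_1)$ at fixed $|\gamma|$, and similarly for $\psi$, we get
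$$
\psi(\eta_2,\mu_2|\eta_1,\mu_1)+\chi(\eta_3,\mu_3|\eta_1+\eta_2,\mu_2)
=\chi(\eta_3,\mu_3|\eta_2,\mu_2)+\psi(\eta_2+\eta_3,\mu_2|\eta_1,\mu_1).
$$
Only the second term depends on both $\eta_1$ and $\mu_3$. So the mixed derivative of $\chi$ in its second and third arguments vanishes. In the variables $\nu_i,\mu_j$ this reads $\partial_{\nu_1}(\partial_{\nu_2}+\partial_{\mu_2})\chi=0$. With $\partial_i=\partial/\partial e_i$, it becomes
\begin{equation}\label{PDE}
\bigl((\partial_2+\partial_4)^2-(\partial_1-\partial_3)^2\bigr)\chi=0 .
\end{equation}

Conjugating (\ref{PDE}) by $s_\nu$ and subtracting gives $\partial_1\partial_3\chi=0$. Conjugating this by $r'$ gives $((\partial_2-\partial_4)^2-(\partial_1-\partial_3)^2)\chi=0$. Hence $\chi$ is annihilated by
$$
\partial_1\partial_3,\qquad\partial_2\partial_4,\qquad\partial_1^2+\partial_3^2-\partial_2^2-\partial_4^2 .
$$
The corresponding three quadrics in ${\mathbb P}^3$ meet in eight distinct points. They form a reduced complete intersection, so they generate the ideal of these points. A homogeneous polynomial annihilated by the ideal of a finite set of points is a combination of powers of the corresponding linear forms (the apolarity lemma). Thus $\chi$ is a combination of the eight powers $(e_i\pm e_j)^n$ with $i\in\{1,3\}$, $j\in\{2,4\}$.

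Since $\chi$ is even under $s_\nu,r'$ and odd under $r$, averaging over these reflections gives
$$
\chi=f-f\circ r,\qquad
f=c_1\bigl((e_4+e_1)^n+(e_4-e_1)^n+(e_2-e_3)^n\bigr)+c_2(e_2+e_3)^n .
$$
At $e_3=-e_1$ the terms of $\chi$ that involve $e_4$ are
$$
\bigl(c_1-(-1)^nc_2\bigr)(e_4+e_1)^n+\bigl(1-(-1)^n\bigr)c_1(e_4-e_1)^n .
$$
By (\ref{van}) their sum does not depend on $e_4$. As $n\geq2$, both coefficients vanish. So $\chi=0$ for odd $n$. For even $n$ we have $c_1=c_2$, and $\chi=\Delta[G]$ with $G(z)=c_1z^n$, where
\begin{equation}\label{Delta}
\Delta[G]=\sum_\pm\bigl(G(e_1\pm e_4)+G(e_2\pm e_3)-G(e_1\pm e_2)-G(e_3\pm e_4)\bigr).
\end{equation}

\paragraph{6. Normalization.} The arguments of the two $R$-matrices in $M_1$ are
$$
(e_3+e_1,\,e_3-e_4),\qquad(e_2-e_1,\,e_2-e_4),
$$
and in $M_3$ they are
$$
(e_2+e_3,\,e_2-e_4),\qquad(e_3+e_1,\,e_3-e_2).
$$
The change (\ref{gauge}) multiplies each $M_i$ by a scalar $h_i$, and these arguments show that
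$$
\log(h_1/h_3)=\Delta[\log g].
$$
For even $n$ take $g=\exp(-c_1z^n)$. Since $h_i-1$ has order at least $n$ and the $M_i$ have order $-2$, no terms of degree less than $d$ appear in $\cA$, and $\chi$ becomes zero. The new matrix is again admissible and consistent. By (\ref{dec}), (\ref{inv}) and $\Omega=0$, its $\cA$ has no term of degree $d$. For odd $n$ this term is already absent. Induction on $d$ yields an even formal series $g$, with $g(0)=1$, for which the normalized matrix satisfies (\ref{AYBE}).

Finally, this series converges. For the original matrix we have obtained the formal identity $M_1=(h_2/h_1)M_2+(h_3/h_1)M_3$. Since $M_2$ and $M_3$ are linearly independent, Cramer's rule expresses $h_3/h_1$ as a quotient of convergent series. A formal power series with this property is convergent. So $\Delta[G]$ converges for $G=\log g$. At $e_4=e_1$ we have $\partial_1\partial_4\Delta[G]=G''(2e_1)-G''(0)$, so $G$ converges as well. This completes the proof of the theorem.

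\end{document}
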